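\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsfonts}
\usepackage{fullpage}

\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Rog}{\mathcal{R}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{theorem}{section} \numberwithin{equation}{section}

\begin{document}

\title{The number of strongly stable ideals and the Rogers dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hilbert scheme of $n$ points in a projective space of large dimension has $2^{(\pi^2/3+o(1))n/\log n}$ Borel-fixed points. This answers, on the logarithmic scale, the zero-dimensional case of a question of Moore and Nagel. If the dimension is proportional to $\log n$, then $\pi^2/3$ is replaced by the root of an equation involving the Rogers dilogarithm. The proof rests on an asymptotically sharp bound for antichains in arbitrary order ideals of Young's lattice, which also determines the largest number of Borel generators of an ideal of colength $n$.
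\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background and motivation}
This paper concerns the enumeration of Borel-fixed points on Hilbert schemes. We first describe the problem in combinatorial terms.

A monomial ideal $\fa\subseteq\mathbb{C}[X_1,\dots,X_r]$ is \emph{strongly stable} if $X_jM\in\fa$ implies $X_iM\in\fa$ for every monomial $M$ and all $i>j$. Its \emph{colength} is the number of monomials outside $\fa$. Let $B_r(n)$ denote the number of strongly stable ideals of colength $n$. After one more variable is adjoined, these are the saturated strongly stable ideals with constant Hilbert polynomial $n$. Thus $B_r(n)$ is the number of points of $\operatorname{Hilb}^n(\mathbb{P}^r)$ that are fixed by a Borel subgroup.

Every irreducible component of a Hilbert scheme contains a Borel-fixed point, and these points have been a basic tool since Hartshorne's connectedness theorem \cite{Ha}. Algorithms that list them were given by Cioffi, Lella, Marinari, and Roggero \cite{CLMR} and by Moore and Nagel \cite{MN}, who asked how many there are for a given Hilbert polynomial. For constant Hilbert polynomials the answer is known in few variables. The number $B_2(n)$ counts the partitions of $n$ into distinct parts, and Ceria \cite{Ce} enumerated the case $r=3$ by means of plane partitions. At the other extreme, $B_r(n)$ is independent of $r$ for $r\geq n-1$, and we denote this stable value by $B(n)$. We know of no earlier result that determines the order of magnitude of $\log B(n)$.

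Let $\Y$ be \emph{Young's lattice}, the set of all partitions ordered by inclusion of diagrams, and let $\Y_r$ consist of the partitions with at most $r$ parts. Associate to $\lambda\in\Y_r$ the monomial $\prod_iX_i^{\lambda_i-\lambda_{i+1}}$. Removing a cell from row $i$ replaces one factor $X_i$ by $X_{i-1}$, where $X_0:=1$. A set of monomials is closed under these moves exactly when it is the complement of a strongly stable ideal. Therefore
\begin{equation}\label{E:Young}
B_r(n)=\#\{\text{order ideals } I\subseteq\Y_r \text{ with } |I|=n\},
\end{equation}
where an \emph{order ideal} is a downward closed subset. In this form the question is an analogue of Dedekind's problem for the Boolean lattice, which was solved on the logarithmic scale by Kleitman.

\begin{theorem*}[Kleitman, \cite{Kl}]
The lattice of subsets of an $m$-element set has
$2^{(1+o(1))\binom{m}{\lfloor m/2\rfloor}}$ order ideals.
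\end{theorem*}

The exponent here is the size of the largest antichain, which is given by Sperner's theorem. In \eqref{E:Young} only the cardinality of $I$ is prescribed, and its shape is arbitrary. The main task is therefore to find a substitute for Sperner's theorem that holds in every order ideal of $\Y$.

\subsection{Statement of results}
The Rogers dilogarithm is defined for $0\leq z\leq1$ by
\[
\Rog(z):=-\frac12\int_0^z\left(\frac{\log(1-y)}{y}+\frac{\log y}{1-y}\right)dy,
\]
and satisfies $\Rog(1)=\pi^2/6$. For $0<c<\infty$, let $\kappa(c)$ be the unique positive solution of
\begin{equation}\label{E:kappa}
\kappa=2\Rog\left(1-e^{-c\kappa}\right),
\end{equation}
and set $\kappa(0):=0$ and $\kappa(\infty):=\pi^2/3$. Our main result is as follows.

\begin{theorem}\label{T:count}
Suppose that $n\to\infty$ and $r/\log n\to c\in[0,\infty]$. Then
\[
\log_2B_r(n)=\left(\kappa(c)+o(1)\right)\frac{n}{\log n}.
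\]
\end{theorem}

Taking $r=n$ gives the growth of the stable value.

\begin{corollary}\label{C:stable}
As $n\to\infty$, we have
\[
\log B(n)\sim\frac{\pi^2\log2}{3}\cdot\frac{n}{\log n}.
\]
\end{corollary}

For example, $B(5)=5$. Every order ideal of size $5$ contains $\emptyset$ and $(1)$, and the possibilities for the other three partitions are
\[
\begin{gathered}
\{(2),(3),(4)\},\quad \{(2),(1,1),(3)\},\quad \{(2),(1,1),(2,1)\},\\
\{(2),(1,1),(1,1,1)\},\quad \{(1,1),(1,1,1),(1,1,1,1)\}.
\end{gathered}
\]
The sequence $B(n)$ begins $1,1,2,3,5,8$, but by Corollary \ref{C:stable} its growth is subexponential.

\begin{remarks}
\hfill

\noindent{\it 1.} Special values of $\Rog$ give closed forms for $\kappa$. For instance, $\Rog(1/2)=\pi^2/12$ implies that $\kappa(c)=\pi^2/6$ for $c=6\log2/\pi^2$. About $0.42\log n$ variables thus account for half of $\log B(n)$.

\smallskip
\noindent{\it 2.} Stanley and Zanello \cite{SZ} showed that homogeneous ideals of colength $n$ have only $\exp(O(\sqrt n\log n))$ different Hilbert functions. Hence Theorem \ref{T:count} also holds for the largest number of strongly stable ideals of colength $n$ that share one Hilbert function.
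\end{remarks}

Our second result is the required substitute for Sperner's theorem. The minimal elements of $\Y_r\setminus I$ correspond to the \emph{Borel generators} of the ideal associated to $I$, in the sense of \cite{FMS}.

\begin{theorem}\label{T:width}
Suppose that $n\to\infty$ and $r/\log n\to c\in(0,\infty]$. Each of the following is asymptotic to $\kappa(c)n/\log n$:
\begin{enumerate}
\item the largest size of an antichain in an $n$-element order ideal of $\Y_r$;
\item the largest number of Borel generators of a strongly stable ideal of colength $n$ in $r$ variables.
\end{enumerate}
\end{theorem}

The upper bounds come from a flow on the edges of $\Y$. For $c=\infty$, the net flow out of every partition is at most $\pi^2/3+o(1)$, whereas the total flow out of almost every relevant partition is at least $(1-o(1))\log n$. The construction is a weighted version of the degree identity that makes $\Y$ a differential poset \cite{St}. It uses the particle description of growing diagrams, as in Rost's work \cite{Ro}, and a simple form of the local equilibrium principle for such systems \cite{GPV}. To pass from antichains to enumeration we use the method of Kleitman and Winston \cite{KW} in two stages, as was done for the Boolean lattice in \cite{BTW}.

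In Section \ref{S:count} we state the key estimate, Proposition \ref{P:key}, and deduce both theorems from it. Section \ref{S:flow} contains the construction of the flow and the proof of the proposition. Section \ref{S:conc} lists the cases that we leave open.

\section{Order ideals, antichains, and enumeration}\label{S:count}

In this section we prove Theorems \ref{T:count} and \ref{T:width}, assuming Proposition \ref{P:key}.

Define
\[
s(u):=\frac{u}{e^u-1}-\log\left(1-e^{-u}\right)\qquad(u>0),
\]
which decreases strictly from $\infty$ to $0$. The substitution $y=1-e^{-u}$ turns \eqref{E:kappa} into
\begin{equation}\label{E:kappa2}
\kappa=\int_0^{c\kappa}s(u)\,du,
\end{equation}
and this also holds for $c=\infty$. The right side divided by $\kappa$ decreases strictly from $\infty$ to $0$, so the positive solution exists and is unique. Moreover $\kappa(c)\leq\int_0^{c\pi^2/3}s(u)\,du$, which tends to $0$ with $c$. Since $B_r(n)$ is nondecreasing in $r$, the case $c=0$ of Theorem \ref{T:count} follows from the others.

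From now on we assume that $r/\log n\to c\in(0,\infty]$ and that $n$ is large. We write
\[
\kappa:=\kappa(c),\qquad L:=\log n,
\]
and allow implied constants to depend on $c$.

Let $\dn\lambda$ be the set of partitions contained in $\lambda$. A \emph{corner} of $\lambda$ is a removable cell, and an \emph{edge} of $\Y$ leads from a partition to one that covers it. A partition with $m$ corners covers $m$ partitions and is covered by $m+1$. Summing over a finite order ideal $I$, we find that
\begin{equation}\label{E:edges}
\text{exactly $|I|$ edges lead from $I$ to $\Y\setminus I$.}
\end{equation}
If $\lambda$ has $m$ corners, or if its Durfee square has side $m$, then $|\dn\lambda|\geq2^m$. Consequently,
\begin{equation}\label{E:corners}
\text{if $|\dn\lambda|\leq2n$, then $\lambda$ has at most $2L$ corners and Durfee side at most $2L$.}
\end{equation}
We call $\lambda$ \emph{short} if it has at most $L^6$ rows and at most $L^6$ columns, and \emph{long} otherwise.

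\begin{proposition}\label{P:key}
Let $J\subseteq\Y_r$ be an order ideal with $|J|\leq2n$. Let $F\subseteq J$ be a set of short partitions, each of which is covered by at most $\sqrt L$ elements of $J$. Then, uniformly in $J$ and $F$,
\[
|F|\leq\frac{\kappa|J|}{L}+o\left(\frac nL\right).
\]
\end{proposition}

Long partitions can be handled directly.

\begin{lemma}\label{L:long}
An antichain in an order ideal $J\subseteq\Y$ with $|J|\leq2n$ contains $O(n/L^4)$ long partitions.
\end{lemma}

\begin{proof}
By conjugation it suffices to count the members $\lambda$ with $\lambda_1>L^6$. By \eqref{E:corners}, each has a row $i$ with $\lambda_i-\lambda_{i+1}\geq L^5/2$. Shortening this row yields at least $L^5/2$ pairs $(\mu,i)$ such that $\mu\in J$ and a cell can be added to row $i$ of $\mu$. The pair determines $\lambda$, because partitions that differ only in row $i$ are comparable. There are at most $2n(2L+1)$ such pairs in all, and the claim follows.
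\end{proof}

The extremal examples come from a single level of $\Y_r$. Let $p_r(k)$ be the number of partitions of $k$ into at most $r$ parts, and define $\beta(k)>0$ and $G(k)$ by
\begin{equation}\label{E:beta}
\beta(k)^2k=\int_0^{\beta(k)r}\frac{u\,du}{e^u-1},\qquad
G(k):=\frac1{\beta(k)}\int_0^{\beta(k)r}s(u)\,du.
\end{equation}
Szekeres's formula \cite{Sz}, in the uniform version of Canfield \cite{Ca}, states that
\begin{equation}\label{E:Sz}
p_r(k)\sim\frac{f(r/\sqrt k)}{k}\,e^{G(k)}
\end{equation}
as $k\to\infty$, uniformly for $r\geq k^{1/6}$. Here $f$ is a positive continuous function on $(0,\infty)$ with a finite positive limit at $\infty$.

\begin{lemma}\label{L:level}
Let $k$ be the largest integer with $\sum_{j\leq k}p_r(j)\leq n$. Then
\[
p_r(k)\sim p_r(k+1)\sim\frac{\kappa n}{L}.
\]
\end{lemma}

\begin{proof}
The bound $p_r(j)\leq e^{O(\sqrt j)}$ gives $k\gg L^2$. If $a:=\lfloor\min(c,1)L/2\rfloor$ and $C$ is a large fixed integer, then an $a\times Ca$ rectangle contains at least $C^a>n$ partitions, all in $\Y_r$. Hence $k\asymp L^2$ and $r/\sqrt k\gg1$.

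By \eqref{E:beta}, $\beta(k)\sqrt k$ is also a positive continuous function of $r/\sqrt k$ with a finite positive limit at $\infty$. Thus $\beta:=\beta(k)\asymp1/L$, and $\beta(j)\sim\beta$ for $|j-k|\leq k^{3/4}$. Furthermore,
\[
G(k)=\beta k-\int_0^r\log\left(1-e^{-\beta y}\right)dy.
\]
The partial derivative of the right side with respect to $\beta$ vanishes by \eqref{E:beta}, so $G'(k)=\beta(k)$. Now \eqref{E:Sz} gives, uniformly for $|i|\leq k^{3/4}$,
\[
\frac{p_r(k-i)}{p_r(k)}=(1+o(1))\,e^{-(1+o(1))\beta i}.
\]
In particular $p_r(k+1)\sim p_r(k)$. Since $p_r$ is nondecreasing, the terms with $i>k^{3/4}$ have a negligible sum, and $\sum_{j\leq k}p_r(j)\sim p_r(k)/\beta$. The maximality of $k$ then implies that $n\sim p_r(k)/\beta$. Taking logarithms gives $L\sim G(k)$, that is,
\[
\beta L\sim\int_0^{\beta L\cdot r/L}s(u)\,du.
\]
Every limit point of $\beta L$ is therefore a positive solution of \eqref{E:kappa2}, so $\beta L\to\kappa$.
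\end{proof}

\begin{proof}[Proof of Theorem \ref{T:width}]
Let $k$ be as in Lemma \ref{L:level}. Take all partitions of size at most $k$ in $\Y_r$, and adjoin the one-row partitions $(k+1),(k+2),\dots$ until there are $n$ elements. This order ideal contains an antichain of size $p_r(k)$, and its complement has at least $p_r(k+1)-1$ minimal elements. This proves both lower bounds.

Conversely, suppose that an antichain $A\subseteq\Y_r$ generates an order ideal $J$ with $|J|\leq2n$. Proposition \ref{P:key} and Lemma \ref{L:long} give
\begin{equation}\label{E:anti}
|A|\leq\frac{\kappa|J|}{L}+o\left(\frac nL\right),
\end{equation}
which proves part (1). If $A$ is the set of minimal elements of $\Y_r\setminus I$, where $|I|=n$, then $|A|\leq n$ by \eqref{E:edges}, and $|J|\leq n+|A|$. Thus \eqref{E:anti} also proves part (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count}]
In the construction just given, we may keep any set of partitions of $k$ in $\Y_r$ that includes $(k)$ before adjoining the one-row partitions. Hence $B_r(n)\geq2^{p_r(k)-1}$, and the lower bound follows from Lemma \ref{L:level}.

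For the upper bound, let $I\subseteq\Y_r$ be an order ideal with $|I|=n$. Begin with the order ideal generated by the long maximal elements of $I$. As long as there is a $\lambda\in I$ such that at least $L^4$ elements of $\dn\lambda$ are missing from the current order ideal, adjoin $\dn\lambda$. Call the result $I_0$. By Lemma \ref{L:long}, it is generated by $O(n/L^4)$ partitions. Each of these is determined by at most $2L$ corners, whose coordinates are at most $n$. There are therefore
\begin{equation}\label{E:stage1}
\exp\left(O\left(n/L^2\right)\right)
\end{equation}
possibilities for $I_0$. Define
\[
F_0:=\left\{\lambda\in\Y_r\setminus I_0:\ \lambda\text{ is short and }|\dn\lambda\setminus I_0|<L^4\right\}.
\]
Then $I_0\cup F_0$ is an order ideal that contains $I$ and depends only on $I_0$. We claim that
\begin{equation}\label{E:F0}
|F_0|\ll\frac{n(\log L)^5}{L}.
\end{equation}

Set $m:=L/(30\log L)$. At most $(L^{12}+1)^m\leq\sqrt n$ short partitions have fewer than $m$ corners. If $\lambda\in F_0$ has at least $m$ corners, then removing five of them in succession gives at least $(m-4)^5$ descending paths. At most $120L^4$ of these end outside $I_0$, so at least $m^5/2$ of them use an edge between $I_0$ and its complement. By \eqref{E:edges} there are at most $n$ such edges. Since $|\dn\lambda|\leq n+L^4\leq2n$, every partition on one of our paths has at most $2L$ corners. A given edge thus lies on at most $5(2L+1)^4$ of the paths, counted over all $\lambda$. It follows that $|F_0|\ll nL^4/m^5+\sqrt n$, which is \eqref{E:F0}.

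Next we shrink $F_0$. Start with $I_1:=I_0$ and $F:=F_0$. While some $\lambda\in F$ is covered by more than $\sqrt L$ elements of $F$, take the first such $\lambda$ in a fixed enumeration of $\Y$, and ask whether $\lambda\in I$. If so, transfer $F\cap\dn\lambda$ from $F$ to $I_1$. If not, delete from $F$ every partition that contains $\lambda$. At each stage $I_1$ and $F$ are disjoint, $I_1$ and $I_1\cup F$ are order ideals, and
\[
I_1\subseteq I\subseteq I_1\cup F.
\]
At most $|F_0|$ questions are asked, and at most $|F_0|/\sqrt L$ answers are negative. Given $I_0$, the final pair $(I_1,F)$ is determined by the positions of the negative answers. By \eqref{E:F0}, the number of possible final pairs is at most
\begin{equation}\label{E:stage2}
\sum_{i\leq|F_0|/\sqrt L}\binom{|F_0|}{i}\leq\exp\left(O\left(\frac{|F_0|\log L}{\sqrt L}\right)\right)=\exp\left(o\left(\frac nL\right)\right).
\end{equation}

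For the final pair, $J:=I_1\cup F$ satisfies $|J|\leq n+|F_0|=(1+o(1))n$. No element of $F$ is covered by an element of $I_1$, so Proposition \ref{P:key} applies and gives $|F|\leq(\kappa+o(1))n/L$. At most $2^{|F|}$ possibilities remain for $I$. Multiplying by \eqref{E:stage1} and \eqref{E:stage2} completes the proof.
\end{proof}

\section{A flow on Young's lattice and its probabilistic analysis}\label{S:flow}

In this section we prove Proposition \ref{P:key}. We first construct the flow, and then estimate it by comparing partitions with sequences of independent events.

Encode a partition $\lambda$ by the sequence $(\eta_x)_{x\in\Z}$, where $\eta_x:=1$ if $x=\lambda_i-i$ for some $i\geq1$, and $\eta_x:=0$ otherwise. We speak of a \emph{particle} or a \emph{hole} at $x$, respectively. Adding a cell moves a particle from some site $x$ into a hole at $x+1$, and we call $x$ the \emph{position} of the corresponding edge. The number of particles in $[0,\infty)$ and the number of holes in $(-\infty,-1]$ both equal the Durfee side of $\lambda$, and their locations give the Frobenius coordinates. If $\lambda\in\Y_r$, then there are no holes to the left of $-r$, and there are exactly $r$ particles in $[-r,\infty)$.

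Set
\[
t:=L^{1/100},\qquad T:=7\log L,\qquad x_j:=\lfloor L\sinh(j/t)\rfloor-1\quad(j\in\Z).
\]
Divide $\Z$ into the \emph{windows} $W_j:=(x_{j-1},x_j]\cap\Z$, so that the nonnegative sites are those in the windows with $j\geq1$. The lengths $\ell_j:=|W_j|$ equal $(1+O(1/t))(L/t)\cosh(j/t)$. Therefore
\begin{equation}\label{E:windows}
\ell_j\asymp\frac{L+|x_j|}{t},\qquad \frac{\ell_{j+1}}{\ell_j}=1+O\left(\frac1t\right),\qquad\sum_j\frac1{\ell_j}\ll\frac{t^2}{L}.
\end{equation}
The \emph{profile} of $\lambda$ is the sequence of densities $\rho_j:=\ell_j^{-1}\sum_{x\in W_j}\eta_x$. These equal $1$ far to the left and $0$ far to the right. We write $\Delta_j:=\rho_{j+1}-\rho_j$ and $y^+:=\max(y,0)$.

Let $\gamma:=s(c\kappa)$ if $c<\infty$. If $c=\infty$, let $\gamma:=0$ and interpret $c\gamma$ as $0$. With $H(\rho):=-\rho\log\rho-(1-\rho)\log(1-\rho)$, define
\[
\phi(\rho):=\frac{(H(\rho)-\gamma\rho)^+}{\rho(1-\rho)}\qquad(0<\rho<1).
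\]
For $\rho=1-e^{-u}$ we have $H(\rho)/\rho=s(u)$ and $d\rho/(1-\rho)=du$. Hence, by \eqref{E:kappa2},
\begin{equation}\label{E:intphi}
\int_0^1\phi(\rho)\,d\rho=\int_0^{c\kappa}(s(u)-\gamma)\,du=\kappa(1-c\gamma).
\end{equation}
In particular $1-c\gamma>0$. The inequality $-\rho\log\rho\leq1-\rho$ gives
\begin{equation}\label{E:phibound}
\phi(\rho)\leq2-\log(\rho(1-\rho)).
\end{equation}

Since $\phi$ is unbounded, we work with the modification
\[
\psi(\rho):=\min\left(T,\ \phi(\rho)+T\left(2-T^2\min(\rho,1-\rho)\right)^+\right),\qquad\psi(0):=\psi(1):=T.
\]
This function equals $T$ within distance $T^{-2}$ of the endpoints, and it has Lipschitz constant $O(T^4)$ on $[0,1]$. It also satisfies
\begin{equation}\label{E:psi}
\min(\phi,T)\leq\psi\leq T,\qquad\int_0^1\psi(\rho)\,d\rho\leq\kappa(1-c\gamma)+\frac4T.
\end{equation}

Given the profile of $\lambda$, set
\begin{equation}\label{E:aj}
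b_j:=\int_0^1\psi(\rho_j+u\Delta_j)\,du,\qquad Q:=\sum_j\left(\Delta_j^+\right)^2,\qquad a_j:=b_j+t^2\left(Q+\Delta_j^+\right).
\end{equation}
Let $w_\lambda$ be the function that takes the value $a_j$ at $x_j$ and is linear between consecutive points $x_j$. To an edge leaving $\lambda$ at position $x$ we assign the weight $w_\lambda(x)\geq0$. Let $\Out(\lambda)$ and $\In(\lambda)$ denote the total weights of the edges of $\Y$ that leave and enter $\lambda$.

\begin{lemma}\label{L:div}
Uniformly for all partitions $\lambda$, we have
\[
\Out(\lambda)-\In(\lambda)\leq\kappa(1-c\gamma)+o(1).
\]
\end{lemma}

\begin{proof}
Consider an edge from $\mu$ to $\lambda$ at position $x$. If $x$ is not one of the $x_j$, then $\mu$ and $\lambda$ have the same profile, so $w_\mu=w_\lambda$. If $x=x_j$, then the profiles differ only in $\rho_j$ and $\rho_{j+1}$, each by $O(1/\ell_j)$. In this case \eqref{E:aj} gives
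\[
w_\mu(x_j)-w_\lambda(x_j)\ll\frac{T^4+t^2}{\ell_j}.
\]
By \eqref{E:windows} these errors sum to $O(t^4/L)=o(1)$. Since $\eta_x(1-\eta_{x+1})-(1-\eta_x)\eta_{x+1}=\eta_x-\eta_{x+1}$, we obtain
\begin{equation}\label{E:grad}
\Out(\lambda)-\In(\lambda)=\sum_xw_\lambda(x)(\eta_x-\eta_{x+1})+o(1).
\end{equation}

Write $w_\lambda=\sum_ja_j\tau_j$, where $\tau_j$ is the piecewise linear function that equals $1$ at $x_j$ and $0$ at every other $x_i$. Summation by parts gives
\[
\sum_x\tau_j(x)(\eta_x-\eta_{x+1})=\sum_x\eta_x(\tau_j(x)-\tau_j(x-1))=-\Delta_j.
\]
The sum in \eqref{E:grad} is thus $-\sum_ja_j\Delta_j$. Now $-\sum_jb_j\Delta_j$ telescopes to $\int_0^1\psi(\rho)\,d\rho$. Because $\sum_j\Delta_j=-1$, the remaining terms contribute $t^2(Q-Q)=0$. The claim follows from \eqref{E:psi}.
\end{proof}

We now bound $\Out(\lambda)$ from below. Call $\lambda\in\Y_r$ \emph{admissible} if it is short and $|\dn\lambda|\leq2n$. Let $K$ be minimal such that the windows with $|j|\leq K$ cover all sites in $[-L^6,L^6]$. Then $K\ll t\log L$, and $\ell_j\leq L^6$ for $|j|\leq K$. An admissible partition has $\rho_j=1$ for $j<-K$ and $\rho_j=0$ for $j>K$, so
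\begin{equation}\label{E:profiles}
\text{the admissible partitions have at most $\exp\left(O\left(t\log^2L\right)\right)$ profiles.}
\end{equation}
For such a profile define
\[
S:=\sum_j\ell_jH(\rho_j),\qquad v_j:=\ell_j\rho_j(1-\rho_j).
\]
The number $v_j$ is at most the number of particles in $W_j$, and also at most the number of holes there. By \eqref{E:corners}, we have
\begin{equation}\label{E:vj}
\sum_jv_j\leq4L.
\end{equation}
The next two lemmas compare the entropy $S$ with $L$ and with the weights.

\begin{lemma}\label{L:entropy}
The profile of an admissible partition $\lambda$ satisfies $S\leq L+O(L\log L/t)$.
\end{lemma}

\begin{proof}
We construct many partitions contained in $\lambda$. Let $m_j$ be the number of particles in $W_j$ for $j\geq1$, and the number of holes in $W_j$ for $j\leq0$. By \eqref{E:windows} there is a $\theta=1-O(1/t)$, with $\theta\leq1$, such that $\ell_{j\pm1}\geq\theta\ell_j$ for all $j$. For each $j\notin\{0,1\}$ with $|j|\leq K$, choose $\lfloor\theta m_j\rfloor$ sites in the window adjacent to $W_j$ on the side of the origin.

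The function $E(m,h):=(m+h)H(m/(m+h))$ is homogeneous of degree one and nondecreasing in both variables. In our range it changes by $O(\log L)$ when $m$ changes by at most $1$, and for integers we have $\binom{m+h}{m}\geq e^{E(m,h)}/(m+h+1)$. The choice for the index $j$ leaves at least $\theta(\ell_j-m_j)$ sites of its window unchosen, so it can be made in at least $\exp(\theta\ell_jH(\rho_j)-O(\log L))$ ways. The indices $0$ and $1$ contribute $O(L/t)$ to $S$. Altogether there are at least $\exp(\theta S-O(L/t))$ choices.

If $d\leq2L$ is the Durfee side of $\lambda$, then $d-O(L/t)$ sites are chosen on each side of the origin. Discard $O(L/t)$ sites from the larger side, by a fixed rule, so that the two numbers agree. Regard the remaining nonnegative sites as the particles in $[0,\infty)$, and the remaining negative sites as the holes in $(-\infty,-1]$, of a partition $\mu$. Each of these can be matched with a distinct particle or hole of $\lambda$ that lies farther from the origin on the same side. The Frobenius coordinates of $\mu$ are thus bounded by those of $\lambda$, and $\mu\in\dn\lambda$. Every $\mu$ arises from at most $\exp(O(L\log L/t))$ choices. Hence
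\[
\theta S-O\left(\frac{L\log L}{t}\right)\leq\log|\dn\lambda|\leq L+\log2,
\]
which proves the lemma.
\end{proof}

\begin{lemma}\label{L:mean}
For the profile of an admissible partition, let $e_j:=\min(a_{j-1},a_j,T)$. Then, uniformly,
\[
\sum_jv_je_j\geq S-c\gamma L-o(L).
\]
\end{lemma}

\begin{proof}
If $0<\rho_j<1$, then $\rho_j(1-\rho_j)\geq1/(2L^6)$. Thus $\phi(\rho_j)\leq T$ by \eqref{E:phibound}, and $\psi(\rho_j)\geq\phi(\rho_j)$. It follows that
\[
\sum_jv_j\psi(\rho_j)\geq S-\gamma\sum_{j:\,0<\rho_j<1}\ell_j\rho_j.
\]
If $\gamma>0$, then $r\sim cL$. The windows in the last sum all meet $[-r,\infty)$, so they contain at most $r+O(L/t)$ particles. In all cases the right side is therefore at least $S-c\gamma L-o(L)$, and it suffices to show that
\begin{equation}\label{E:goal}
\sum_jv_j\left(\psi(\rho_j)-e_j\right)\leq o(L).
\end{equation}

If $Q\geq t^{-3/2}$, then every $a_j$ is at least $t^{1/2}\geq T$. Hence $e_j=T$, and \eqref{E:goal} holds.

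Suppose that $Q<t^{-3/2}$. By the Cauchy--Schwarz inequality,
\[
V:=\sum_j\Delta_j^+\leq\sqrt{(2K+2)Q}\leq t^{-1/5},\qquad\text{and so}\qquad\sum_j|\Delta_j|=1+2V\leq3.
\]
Since $e_j\geq\min(b_{j-1},b_j)$, the Lipschitz bound for $\psi$ shows that the left side of \eqref{E:goal} is at most a constant multiple of
\begin{equation}\label{E:var}
T^4\sum_jv_j\left(|\Delta_{j-1}|+|\Delta_j|\right).
\end{equation}
If $|x_j|\leq Lt^{1/2}$, then $v_j\leq\ell_j\ll Lt^{-1/2}$. These indices contribute $O(T^4Lt^{-1/2})$ to \eqref{E:var}.

For the other indices we use the bound on the Durfee side. For $i\geq1$ it gives
\[
\rho_i\leq V+\min_{1\leq h\leq i}\rho_h\leq V+\frac{2L}{|x_i|},
\]
and in the same way $1-\rho_i\leq V+2L/|x_i|$ for $i\leq0$. Thus $|\Delta_{j-1}|+|\Delta_j|\ll t^{-1/5}$ whenever $|x_j|>Lt^{1/2}$. By \eqref{E:vj}, these indices contribute $O(T^4Lt^{-1/5})$. Both contributions are $o(L)$, which proves \eqref{E:goal}.
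\end{proof}

Let $\Out_T(\lambda)$ be the total weight of the edges leaving $\lambda$ when each weight is truncated at $T$.

\begin{lemma}\label{L:out}
All but at most $ne^{-\sqrt L}$ admissible partitions satisfy, uniformly,
\[
\Out_T(\lambda)\geq(1-c\gamma-o(1))L.
\]
\end{lemma}

\begin{proof}
Fix the profile of an admissible partition. Consider the probability space in which the events $\{\eta_x=1\}$ are independent, with probability $\rho_j$ for $x\in W_j$. Every sequence with the given profile has probability exactly $e^{-S}$. In particular, at most $e^S$ partitions have this profile.

Define the random variable
\[
Z:=\sum_je_j\sum_{x_{j-1}<x<x_j}\eta_x(1-\eta_{x+1}).
\]
If $\lambda$ has the given profile, then $\min(w_\lambda,T)\geq e_j$ on $[x_{j-1},x_j]$, so $\Out_T(\lambda)\geq Z(\lambda)$. By Lemma \ref{L:mean},
\begin{equation}\label{E:EZ}
\Ex Z=\sum_jv_je_j-O(KT)\geq S-c\gamma L-o(L).
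\end{equation}

Suppose that $Z_i$ are independent nonnegative random variables with $\sum_i\Ex Z_i^2\leq v$. The inequality $e^{-y}\leq1-y+y^2/2$ for $y\geq0$, together with Markov's inequality, gives
\[
\Prob\left(\sum_iZ_i\leq\sum_i\Ex Z_i-\sigma\right)\leq\inf_{u>0}e^{-u\sigma+u^2v/2}=e^{-\sigma^2/(2v)}\qquad(\sigma>0).
\]
We apply this separately to the terms of $Z$ with even $x$ and with odd $x$. By \eqref{E:vj} we may take $v=4T^2L$, and with $\sigma=L/T$ we obtain
\[
\Prob\left(Z\leq\Ex Z-\frac{2L}{T}\right)\leq2\exp\left(-\frac{L}{8T^4}\right).
\]
By Lemma \ref{L:entropy}, the number of partitions with the given profile that lie in this event is at most
\[
2\exp\left(S-\frac{L}{8T^4}\right)\leq n\exp\left(-\frac{L}{9T^4}\right).
\]

Discard these partitions for every profile. Also discard all partitions whose profile has $S\leq L-L/T$, of which there are at most $ne^{-L/T}$ for each profile. By \eqref{E:profiles}, at most $ne^{-\sqrt L}$ admissible partitions have been discarded. The others satisfy the stated bound by \eqref{E:EZ}.
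\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
The set $J$ is also an order ideal of $\Y$, so no edge enters $J$ from outside. By Lemma \ref{L:div}, the total weight of the edges from $J$ to $\Y\setminus J$ is
\[
\sum_{\lambda\in J}\left(\Out(\lambda)-\In(\lambda)\right)\leq\left(\kappa(1-c\gamma)+o(1)\right)|J|.
\]
Every $\lambda\in F$ is admissible, and the edges from $\lambda$ to $\Y\setminus J$ have total weight at least $\Out_T(\lambda)-T\sqrt L$. Since all weights are nonnegative, Lemma \ref{L:out} gives
\[
\left(|F|-ne^{-\sqrt L}\right)(1-c\gamma-o(1))L\leq\left(\kappa(1-c\gamma)+o(1)\right)|J|.
\]
The proposition follows because $1-c\gamma>0$ and $|J|\leq2n$.
\end{proof}

\section{Concluding remarks}\label{S:conc}

Our results determine only the leading term of $\log B_r(n)$, and they do not address the question of Moore and Nagel for nonconstant Hilbert polynomials. For $r=o(\log n)$, Theorem \ref{T:count} says only that $\log B_r(n)=o(n/\log n)$. The lower bound $\log_2B_r(n)\geq p_r(k)-1$, with $k$ as in Lemma \ref{L:level}, holds for every $r$, and it is natural to ask whether it is asymptotically sharp whenever $r\to\infty$. One may also ask whether almost every $n$-element order ideal of $\Y$ differs from a union of levels in only $o(n)$ elements.

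\end{document}
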